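\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Pic{\operatorname{Pic}}
\def\Ext{\operatorname{Ext}}
\def\dv{\operatorname{div}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The charge of rigid fluxes on D7-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

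\begin{abstract}
We prove that in Sen's limit of F-theory over $\P^3$, no worldvolume flux within the tadpole bound fixes all the moduli of a D7-brane with smooth normalization. This is the no-go theorem suggested by Collinucci, Denef and Esole, and it holds over every Fano threefold of Picard number one. There is no restriction on the curves representing the flux, and we produce an actual family of vacua, so the conclusion is not affected by higher-order obstructions. The proof combines Riemann--Roch with an explicit deformation of the brane attached to a pair of sections of the flux line bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a smooth complex projective threefold whose anticanonical class $H=-K_B$ is big and nef. In Sen's weak coupling limit \cite{Sen}, an elliptic Calabi--Yau fourfold over $B$ is replaced by a double cover of $B$, branched along a section $h$ of $2H$, together with a surface
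\[S=\{\eta^2=h\psi\}\in|8H|,\]
the D7-brane. The brane can account for most of the moduli of the fourfold: for $B=\P^3$ it carries $3728$ of the $3878$. It has a natural double cover $Y$, which we assume to be smooth, and a \emph{flux} is an anti-invariant $(1,1)$-class $F$ on $Y$ satisfying an integrality condition. Keeping $F$ of type $(1,1)$ imposes as many equations as $S$ has moduli, so one expects a typical flux to be \emph{rigid}, that is, to prevent $S$ from moving (see Definition \ref{flux}). In a supersymmetric vacuum, however, the charge of $F$ is limited by the \emph{tadpole bound}
\[Q(F):=-\tfrac14F^2\ \leq\ Q_B:=12+15H^3.\]

Collinucci--Denef--Esole \cite[\S3.8]{CDE} found that over $\P^3$ a flux built from a rational curve cannot meet both requirements, and they suggested that a general no-go theorem might lie behind this. Their computation is one of the examples on which the tadpole conjecture of Bena--Bl\aa b\"ack--Gra\~na--L\"ust \cite{BBGL} is based. Our main result is such a theorem:

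\begin{introtheorem}\label{main}
Let $B$ be a Fano threefold of Picard number one. Then every rigid flux $F$ has $Q(F)>Q_B$.
\end{introtheorem}

\begin{introcor}\label{projective}
Let $h,\eta,\psi$ be forms of degrees $8,16,24$ on $\P^3$ such that
\[Y=\{\xi^2=h,\ \xi t=\eta,\ t^2=\psi\}\]
is a smooth surface. Let $F\in H^2(Y,\Z)$ be a $(1,1)$-class which is anti-invariant under $(\xi,t)\mapsto(-\xi,-t)$ and has $Q(F)\leq 972$. Then $F$ remains of type $(1,1)$ in a one-parameter family along which $h$ is fixed and $S$ is not.
\end{introcor}

The closest earlier result is due to Bena--Brodie--Gra\~na \cite{BBG}, who extended the computation of \cite{CDE} to curves of any genus and to any weak Fano base. Their estimate for the charge weakens as the genus grows, and it leaves open a region of curves of high degree and genus, already over $\P^3$ (see Example \ref{curves}).

We work with the line bundle $L$ whose first Chern class is $F+\frac12K_Y$. The leading term of $Q_B$ cancels against the leading term in Riemann--Roch, and what remains is the inequality
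\[h^0(Y,L)\geq 4+Q_B-Q(F).\]
Thus $L$ has at least four sections throughout the range allowed by the tadpole bound. Any two sections give an explicit deformation of the brane which preserves the flux (Proposition \ref{deform}), and the difficulty is that this deformation may be constant. The situation is modeled on Mumford's study of Prym varieties \cite{Mum}, from which we take the pairing of sections; the constant deformations are akin to his exceptional singularities. Analyzing them gives a bound over any base:

\begin{introtheorem}\label{general}
Let $-K_B$ be big and nef, and let $F$ be a rigid flux. Then there is a divisor $N$ on $B$ with $H^0(B,7H-2N)\neq0$ and $H^0(B,N-H)=0$ such that
\[Q(F)\geq Q_B+4-h^0(B,N).\]
\end{introtheorem}

\begin{introcor}\label{prime}
If $\Pic B$ is generated by $K_B$, then every rigid flux has $Q(F)\geq Q_B+3$.
\end{introcor}

Over $\P^3$ Theorem \ref{general} only gives $Q(F)\geq956$, and a second argument is needed to pass $972$.

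We do not decide whether the conclusion of Theorem \ref{main} holds for every weak Fano base (see Remark \ref{fibred}). As in \cite[\S3.8]{CDE} and \cite{BBG}, we consider worldvolume fluxes alone; bulk three-form fluxes can also act on the brane moduli, as emphasized in \cite{CMPU}. In particular we do not prove the tadpole conjecture for fourfolds, for which we refer to \cite{GM} for a Hodge-theoretic formulation and to \cite{GGHHP,BFLV} for evidence.

\subsection*{Outline}
Section \ref{background} describes the brane and carries out the Riemann--Roch computation. In Section \ref{deformations} we construct the deformations and determine when they are constant. Theorem \ref{general} and Corollary \ref{prime} are proven in Section \ref{rigid}, and Theorem \ref{main} and Corollary \ref{projective} in Section \ref{rankone}.

\section{Background}\label{background}

Let $H=-K_B$ be big and nef. By Kawamata--Viehweg vanishing and Serre duality, $H^1(B,kH)=H^2(B,kH)=0$ for all $k\in\Z$, and Riemann--Roch reads
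\begin{equation}\label{RRB}
\chi(B,kH)=\tfrac1{12}k(k+1)(2k+1)H^3+2k+1.
\end{equation}
Fix once and for all a nonzero section $h\in H^0(B,2H)$. For $\eta\in H^0(B,4H)$ and $\psi\in H^0(B,6H)$, put $\Delta=\eta^2-h\psi$ and $S=\{\Delta=0\}$. Let $\xi,t$ be the fiber coordinates on the total space of $\O(H)\oplus\O(3H)$, and consider in it the subscheme
\[Y=\{\xi^2=h,\ \xi t=\eta,\ t^2=\psi\}.\]
Let $\mathcal U$ be the open set of pairs $(\eta,\psi)$ for which $Y$ is a smooth surface. We always assume $(\eta,\psi)\in\mathcal U$. Then $Y$ is the normalization of the preimage of $S$ in the threefold $\{\xi^2=h\}$, and it is the surface on which fluxes are defined in \cite{CDE,BBG}.\footnote{The section $\psi$ is called $\chi$ there.} We use the same notation for a line bundle on $B$ and its pullback to $Y$.

The involution $\sigma:(\xi,t)\mapsto(-\xi,-t)$ has quotient map $p:Y\to S$, and its fixed points lie over $h=\eta=\psi=0$. At such a point the smoothness of $Y$ means that $h,\eta,\psi$ are local coordinates on $B$. Thus $\xi,t$ are local coordinates on $Y$, and $S$ has a node. Elsewhere $p$ is \'etale and $S$ is smooth. We have $p_*\O_Y=\O_S\oplus\O^-$, where the anti-invariant part is generated by $\xi$ and $t$ with relations $\eta\xi=ht$ and $\psi\xi=\eta t$:
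\begin{equation}\label{resolution}
0\to\O_B(-5H)\oplus\O_B(-7H)\to\O_B(-H)\oplus\O_B(-3H)\to\O^-\to0.
\end{equation}
It follows that $Y$ is connected and $H^1(Y,\O_Y)=0$. By adjunction $K_Y=7H$, and by \eqref{resolution} every section of $K_Y$ can be written
\begin{equation}\label{forms}
\omega=a+b\xi+ct
\end{equation}
with $a,b,c$ sections of $7H,6H,4H$ on $B$. From \eqref{RRB} and \eqref{resolution} we find
\begin{equation}\label{invariants}
\chi(\O_Y)=128H^3+32,\qquad K_Y^2=784H^3.
\end{equation}
Note also that for $k<8$ a nonzero section of $kH$ on $B$ does not vanish on $S$.

\begin{definition}\label{flux}
A \emph{flux} is a class $F=\lambda-\frac12c_1(K_Y)\in H^2(Y,\Q)$, where $\lambda\in H^2(Y,\Z)$ is of type $(1,1)$ and $\lambda+\sigma^*\lambda=c_1(K_Y)$. Given a germ of a holomorphic arc in $\mathcal U$ through $(\eta,\psi)$, we say a class \emph{persists} along the arc if its parallel transport remains of type $(1,1)$. The flux is \emph{rigid} if the surface $S\subset B$ is constant along every arc along which $F$ persists.
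\end{definition}

The shift by $\frac12K_Y$ is the quantization condition of Freed--Witten \cite{FW}, with vanishing $B$-field. If $H$ is divisible by $2$, as it is on $\P^3$, a flux is simply an integral anti-invariant $(1,1)$-class. The moduli of the brane are the pairs $(\eta,\psi)$ up to scaling and the substitutions $(\eta,\psi)\mapsto(\eta+hu,\psi+2\eta u+hu^2)$. These do not change $S$, so a flux which fixes all the moduli, whether at first order or at some higher order, is rigid in our sense.

Since $H^1(Y,\O_Y)=0$, the class $\lambda$ determines a line bundle $L$, and
\[L\otimes\sigma^*L\cong K_Y.\]
We call a line bundle with this property a \emph{flux bundle}.

\begin{lemma}\label{RR}
We have $\chi(L)=8+2(Q_B-Q(F))$ and $h^0(L)\geq4+Q_B-Q(F)$.
\end{lemma}
\begin{proof}
By \eqref{invariants},
\[\chi(L)=\chi(\O_Y)-\tfrac18K_Y^2+\tfrac12F^2=30H^3+32-2Q(F).\]
Serre duality gives $h^2(L)=h^0(\sigma^*L)=h^0(L)$, so $2h^0(L)\geq\chi(L)$.
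\end{proof}

Fix an isomorphism $L\otimes\sigma^*L\cong\O_Y(7H)$. For divisors $N,N'$ on $B$ and rational sections $s,s'$ of $L(N),L(N')$, we obtain a rational section
\[\pair{s}{s'}=s\cdot\sigma^*s'\]
of $\O_Y(7H+N+N')$. We let $\sigma$ act on line bundles pulled back from $B$ in the natural way. Then
\[\sigma^*\pair{s}{s'}=\pair{s'}{s}.\]
Indeed, the two sides differ by a constant factor independent of $s$ and $s'$, and evaluating at one of the $48H^3>0$ fixed points shows that the factor is $1$. In particular $\pair ss$ descends to $S$.

\section{Deformations from pairs of sections}\label{deformations}

Let $L$ be a flux bundle, $N$ a divisor on $B$, and
\[s\in H^0(Y,L(-N)),\qquad s'\in H^0(Y,L(N))\]
nonzero sections. Suppose we are given $A\in H^0(B,7H-2N)$ and $C\in H^0(B,7H+2N)$ restricting to $\pair ss$ and $\pair{s'}{s'}$. Such lifts exist if $H^1(B,\pm2N-H)=0$, and so whenever $N=0$. Write $\omega=\pair{s}{s'}$ in the form \eqref{forms}, \emph{taking $b=c=0$ if $\omega$ is invariant}.

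On $Y$ we have $AC=\omega\cdot\sigma^*\omega=a^2-(b\xi+ct)^2$. There is therefore a section $G\in H^0(B,6H)$ such that
\begin{equation}\label{identity}
a^2-AC=hb^2+2\eta bc+\psi c^2+G\Delta
=-\det\begin{pmatrix}h&\eta&c\\ \eta&\psi&-b\\ c&-b&G\end{pmatrix}
\end{equation}
on $B$. Identities of this kind are familiar from Dixon's construction of symmetric determinantal representations \cite{Dix}. Add $\epsilon$ times the third row of the matrix to the second, and then do the same with the columns. This leaves $h,c,G$ and the determinant unchanged, and replaces the other entries by
\begin{equation}\label{arc}
\eta_\epsilon=\eta+\epsilon c,\qquad\psi_\epsilon=\psi-2\epsilon b+\epsilon^2G,\qquad b_\epsilon=b-\epsilon G.
\end{equation}
For $\epsilon$ in a small disk, $(\eta_\epsilon,\psi_\epsilon)$ is an arc in $\mathcal U$, which we call the arc of the pair $(s,s')$.

\begin{prop}\label{deform}
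The class $c_1(L)$ persists along the arc of $(s,s')$.
\end{prop}

We first need a criterion for an individual curve to survive the deformation.

\begin{lemma}\label{curve}
Let $\Gamma\subset Y$ be an irreducible curve on which $\omega$ and $\sigma^*\omega$ vanish, and suppose that $AC$ vanishes to order at least two along $p(\Gamma)$ in $B$. Then the classes of $\Gamma$ and $\sigma\Gamma$ persist along the arc. In particular this is so if both $s$ and $s'$ vanish on $\Gamma$.
\end{lemma}
\begin{proof}
On $\Gamma$ we have $a=0$ and $b\xi+ct=0$. As $\xi$ and $t$ have only finitely many common zeros, there is a rational section $\tau$ of $\O_\Gamma(3H)$ with
\[c=\xi\tau,\qquad b=-t\tau.\]
Differentiate \eqref{identity} on $B$, in a local trivialization, at a general point of $p(\Gamma)$. The left side has zero differential. On the right the coefficients of $db$, $dc$ and $dG$ are $2\xi(b\xi+ct)$, $2t(b\xi+ct)$ and $\Delta$, all of which vanish. What is left is
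\[0=b^2dh+2bc\,d\eta+c^2d\psi+G\,d\Delta=(G-\tau^2)\,d\Delta.\]
Since $S$ has isolated singularities, $\tau^2=G$ on $\Gamma$. In particular $\tau$ is regular on the normalization $\widetilde\Gamma$, and there
\[\xi(t+\epsilon\tau)=\eta_\epsilon,\qquad(t+\epsilon\tau)^2=\psi_\epsilon.\]
Replacing $t$ by $t+\epsilon\tau$ thus gives a family of maps $\widetilde\Gamma\to Y_\epsilon$, so the class of $\Gamma$ remains algebraic. The same is true of $\sigma\Gamma$, because $\sigma$ acts on the whole family.

If $s$ and $s'$ vanish on $\Gamma$, then so do $\omega$, $\sigma^*\omega$, $A$ and $C$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Let $\mathcal Y$ be the total space of the family, a smooth threefold, and put $\widetilde\omega=a+b_\epsilon\xi+ct$. Since \eqref{identity} holds for every $\epsilon$, we have $AC=\widetilde\omega\cdot\sigma^*\widetilde\omega$ on $\mathcal Y$. Let $\mathcal Z=\min(\dv A,\dv\widetilde\omega)$, the minimum being taken coefficient by coefficient on $\mathcal Y$. Then
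\[\dv A-\mathcal Z\leq\min(\dv A,\dv\sigma^*\widetilde\omega).\]
None of these divisors contains the central fiber $Y$, so we may restrict to it. Put $Z=\dv s$, $Z'=\dv s'$ and $E=\min(Z,Z')$. On $Y$ the divisors of $A$, $\omega$ and $\sigma^*\omega$ are $Z+\sigma Z$, $Z+\sigma Z'$ and $\sigma Z+Z'$. Hence
\[Z-E\ \leq\ \mathcal Z|_Y\ \leq\ Z+\sigma E.\]
The class of $\mathcal Z|_Y$ persists, and it differs from that of $Z$ by a combination of components of $E$ and $\sigma E$, which persist by Lemma \ref{curve}. Therefore $Z$ persists, and so does $c_1(L)=[Z]+[N]$.
\end{proof}

It remains to see when the brane really moves.

\begin{prop}\label{constant}
If $S$ is constant along the arc of $(s,s')$, then $a^2=AC$ on $B$ and $s'/s=a/A$ on $Y$.
\end{prop}
\begin{proof}
By \eqref{arc},
\[\eta_\epsilon^2-h\psi_\epsilon=\Delta+2\epsilon(\eta c+hb)+\epsilon^2(c^2-hG),\]
and by assumption each coefficient vanishes on $S$. On $Y$ we have $\eta c+hb=\xi(b\xi+ct)$, and $\xi$ is not identically zero. Thus $\omega$ is invariant, and $b=c=0$ by our convention. Now $hG$ vanishes on $S$, which forces $G=0$, and \eqref{identity} becomes $a^2=AC$. Finally, $s'/s=\pair{s'}{s}/\pair ss=a/A$.
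\end{proof}

\begin{remark}
The quadratic term in \eqref{arc} is essential. If $s'/s$ is invariant then the arc is constant to first order, but it still moves the brane unless the relation $a^2=AC$ extends from $S$ to all of $B$.
\end{remark}

\section{Rigid fluxes}\label{rigid}

We now prove Theorem \ref{general}. For comparison, we first recall what can be learned by counting the conditions for the brane to contain a given curve.

\begin{example}\label{curves}
Let $B=\P^3$ and $F=[\Gamma]-[\sigma\Gamma]$, where $\Gamma\neq\sigma\Gamma$ is a smooth connected curve on $Y$ of degree $e$ and genus $\gamma$. Adjunction gives $Q(F)\geq14e+1-\gamma$, while the count of \cite{CDE,BBG} says that $\Gamma$ fixes at most $32e+1$ moduli. Fixing all $3728$ requires $e\geq117$, and for a rational curve this is far beyond the tadpole bound. Once $\gamma\geq14e-971$, however, the two estimates are compatible with $Q(F)\leq972$.
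\end{example}

The next proposition says that all the sections of a rigid flux bundle come from a small linear system on $B$.

\begin{prop}\label{structure}
Let $L$ be the flux bundle of a rigid flux, and assume $H^0(L)\neq0$. Then there are a divisor $N$ on $B$, a nonzero section $g_0\in H^0(B,7H-2N)$ with reduced divisor, and a rational section $\rho_0$ of $L(-N)$ such that:
\begin{enumerate}
\item $\pair{\rho_0}{\rho_0}=g_0$;
\item every section of $L$ is of the form $f\rho_0$ with $f\in H^0(B,N)$;
\item $H^0(B,N-H)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a nonzero $s\in H^0(L)$, and lift $\pair ss$ to $A\in H^0(B,7H)$. Put $N=\lfloor\frac12\dv A\rfloor$, so that $A=f_0^2g_0$ with $f_0\in H^0(B,N)$ and $\dv g_0$ reduced. Then $\rho_0=s/f_0$ satisfies (1).

Let $s'\in H^0(L)$ be nonzero. By Proposition \ref{deform} and rigidity, $S$ is constant along the arc of $(s,s')$, so $a^2=f_0^2g_0C$ by Proposition \ref{constant}. As $\dv g_0$ is reduced, $a=f_0g_0f$ for some $f\in H^0(B,N)$. Then $s'/s=a/A=f/f_0$, which is (2).

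For (3), suppose $u\in H^0(B,N-H)$ is nonzero. Then $f_0g_0u$ is a nonzero section of $6H$ which vanishes on every component of $\dv s$. Each of these curves therefore lies on all the surfaces of the arc $(\eta,\psi+\epsilon f_0g_0u)$, so $c_1(L)$ persists along it. But $S$ is not constant along this arc, since neither $h$ nor $f_0g_0u$ vanishes on $S$. This contradicts rigidity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $H^0(L)=0$, take $N=0$ and apply Lemma \ref{RR}. Otherwise take $N$ as in Proposition \ref{structure}. Then $h^0(B,N)\geq h^0(L)\geq4+Q_B-Q(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
Here $N=kH$ for some $k$. Since $H^0(B,N-H)=0$, we have $k\leq0$ by \eqref{RRB}, and so $h^0(B,N)\leq1$.
\end{proof}

\section{Picard number one and applications}\label{rankone}

In this section $B$ is a Fano threefold with $\Pic B$ generated by an ample line bundle $\O(1)$. Let $d$ be its degree, and write $H=\O(r)$. By Kodaira vanishing no line bundle on $B$ has $H^1$ or $H^2$, so the lifts required in Section \ref{deformations} always exist. We use the following standard facts \cite{IP}. The index $r$ is at most $4$. If $r=4$ then $B=\P^3$, and if $r=3$ then $B$ is a quadric. If $r=2$ then $d\leq5$, $h^0(\O(1))=d+2$ and $h^0(\O(2))=4d+3$, and $\O(1)$ is globally generated provided $d\geq2$.

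Suppose for a contradiction that $F$ is a rigid flux with $Q(F)\leq Q_B$. By Lemma \ref{RR} its flux bundle has $\chi(L)\geq8$ and $h^0(L)\geq4$. Apply Proposition \ref{structure}, let $q$ be the greatest common divisor of the sections $f$ occurring in (2), and put $\rho=q\rho_0$. Then
\[H^0(Y,L)=V\cdot\rho,\qquad\pair\rho\rho=g:=q^2g_0,\]
where $V\subset H^0(B,\O(m))$ has no fixed component and $\dim V\geq4$. By (3),
\begin{equation}\label{degrees}
1\leq m\leq m+\deg q\leq r-1.
\end{equation}

We would like to deform the brane by pairing $\rho$ with a section of $L(m)$, of which there are many, but $\rho$ may have poles. We will instead modify the flux so as to remove the poles, and then choose a deformation along which the polar curves persist as well.

Write the polar divisor of $\rho$ as $\sigma P$. Since $\dv\rho+\sigma\dv\rho=\dv g$ is effective, $P$ and $\sigma P$ have no common component, and
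\[\dv\rho=Z+P-\sigma P\]
where $Z$ is effective and has no component in common with $\sigma P$. Every $f\in V$ vanishes on $\sigma P$, and so by invariance on $P$. The components of $P$ map birationally to distinct curves in $B$. Let $R\subset B$ be the reduced union of these curves, $e$ its degree, and $h_R(j)$ the rank of the restriction $H^0(B,\O(j))\to H^0(R,\O(j))$. We allow $R$ to be empty.

The line bundle $L_1=L(\sigma P-P)$ is again a flux bundle. It has the same rational sections and the same pairing as $L$, and $\rho$ defines a regular section $s_1\in H^0(L_1(-m))$ with divisor $Z$.

\begin{lemma}\label{many}
$h^0(L_1(m))\geq7+8rdm^2+2h_R(m)$.
\end{lemma}
\begin{proof}
If $\phi s_1$ is a regular section of $L_1(-m)$, then $\dv(\phi\rho)\geq-\sigma P$, so $f\phi\rho\in H^0(L)=V\rho$ for every $f\in V$. Multiplication by the rational function $\phi$ thus preserves a nonzero finite-dimensional space, and $\phi$ is constant. By Serre duality,
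\[h^2(L_1(m))=h^0(L_1(-m))=1.\]
The flux $F_1=F-[P]+[\sigma P]$ of $L_1$ is orthogonal to invariant classes, and $\O_Y(1)$ has self-intersection $16rd$. Hence $\chi(L_1(m))=\chi(L_1)+8rdm^2$, and it is enough to show that $\chi(L_1)\geq\chi(L)+2h_R(m)$.

Using $Z+\sigma Z\in|\O_Y(7r-2m)|$ and $-P^2=7r\deg P+2\chi(\O_P)$, we compute
\begin{align*}
\chi(L_1)-\chi(L)&=-Z\cdot(P-\sigma P)-\tfrac12(P-\sigma P)^2\\
&=-(7r-2m)\deg P+2Z\cdot\sigma P-P^2+P\cdot\sigma P\\
&=2\chi(\O_P(m))+2Z\cdot\sigma P+P\cdot\sigma P\\
&\geq2\chi(\O_P(m)).
\end{align*}
Let $P'\subset B$ be the scheme-theoretic image of $P$. The map $P\to P'$ is an isomorphism away from finitely many points, so $\chi(\O_P(m))\geq\chi(\O_{P'}(m))$. Two general members of $V$ cut out a curve $\Sigma$ containing $P'$. Since $m<r$, the Koszul complex shows that $H^1(\O_\Sigma(m))=0$, and therefore $H^1(\O_{P'}(m))=0$. Thus $\chi(\O_{P'}(m))=h^0(\O_{P'}(m))\geq h_R(m)$.
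\end{proof}

Rigidity gives an upper bound for the same dimension. Put
\[w=7r+2m+2+\max(0,2m-r+1).\]

\begin{lemma}\label{few}
$h^0(L_1(m))\leq h^0(B,\O(m+r-1))+we$.
\end{lemma}
\begin{proof}
We apply Section \ref{deformations} to the flux bundle $L_1$ and to pairs $(s_1,s')$ with $s'\in H^0(L_1(m))$. Take $A=g$. Lift $\pair{s'}{s'}$ to $C$ by a fixed linear splitting of the restriction map from $B$ to $S$, so that $C$ is a homogeneous quadratic function of $s'$. For each component $\Gamma$ of $P$, of degree $e_\Gamma$, we will impose at most $we_\Gamma$ homogeneous equations on $s'$ which guarantee that $\Gamma$ and $\sigma\Gamma$ persist.

The degrees of $L_1(m)=\O_Y(Z)(2m)$ on $\Gamma$ and $\sigma\Gamma$ add up to $(7r+2m)e_\Gamma$, and the degree on $\sigma\Gamma$ is nonnegative. If $\Gamma$ is a component of $Z$, we require $s'$ to vanish on $\Gamma$. This is at most $(7r+2m)e_\Gamma+1$ linear conditions, and the last claim of Lemma \ref{curve} applies.

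If $\Gamma$ is not a component of $Z$, both degrees are nonnegative, and we require $s'$ to vanish on $\Gamma$ and $\sigma\Gamma$. This is at most $(7r+2m)e_\Gamma+2$ linear conditions. Now $\omega$ and $\sigma^*\omega$ vanish on $\Gamma$, and $C|_S$ vanishes to order at least two along $p(\Gamma)$. Consequently
\[dC=\kappa\,d\Delta\]
along $p(\Gamma)$, for a rational section $\kappa$ of $\O(2m-r)$ on the normalization $\widetilde\Gamma$. We claim $\kappa$ is regular. This is clear where $d\Delta\neq0$. If $\Gamma$ passes through a fixed point of $\sigma$ then so does $\sigma\Gamma$, so $s'$ vanishes there to order at least two and $\pair{s'}{s'}$ to order at least four. The local coordinates $h,\eta,\psi$ restrict to $\xi^2,\xi t,t^2$, so $C$ lies in the square of the maximal ideal $\mathfrak m$ of $B$ at the node. The coefficients of $dC$ then lie in $\mathfrak m$, while those of $d\Delta$ generate $\mathfrak m$, and the claim follows. The equation $\kappa=0$ therefore amounts to at most
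\[h^0(\widetilde\Gamma,\O(2m-r))\leq\max(0,2m-r+1)\,e_\Gamma\]
homogeneous quadratic conditions on $s'$. When it holds, $C$ vanishes to order at least two along $p(\Gamma)$ in $B$, and Lemma \ref{curve} applies.

Together these equations define a cone in $H^0(L_1(m))$ of dimension at least $h^0(L_1(m))-we$. Let $s'$ be a nonzero point of the cone. Along the arc of $(s_1,s')$ the classes of $P$ and $\sigma P$ persist, and so does $c_1(L_1)$ by Proposition \ref{deform}. Hence $F$ persists, and $S$ is constant by rigidity. Proposition \ref{constant} gives $a^2=q^2g_0C$, so $a=qg_0f$ for a section $f$ of $\O_B(2m+\deg q)$, and
\[s'=(a/g)\,s_1=(f/q)\,s_1.\]
By \eqref{degrees}, the cone thus lies in a vector space of dimension at most $h^0(B,\O(m+r-1))$.
\end{proof}

To compare the two lemmas we need to know that $R$ has small degree. This is where we use that $L$ has at least four sections.

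\begin{lemma}\label{degree}
$e\leq\max\bigl(m(m-1)d,\ h^0(B,\O(m))-h^0(B,\O(m-1))-4\bigr)$.
\end{lemma}
\begin{proof}
We may assume $R$ is nonempty. If $R$ lies on a member of $|\O(m-1)|$, then intersecting with a general member of $V$ gives $e\leq m(m-1)d$. Suppose it does not.

If $r=2$ then $m=1$ and $d+2\geq\dim V\geq4$, so $\O(1)$ is globally generated in all cases. Let $T\in|\O(1)|$ be general. The set $\Lambda=R\cap T$ consists of $e$ points, and by our assumption $V$ injects into $H^0(T,I_\Lambda(m))$. It therefore suffices to show that $\Lambda$ imposes independent conditions on $\O_T(m)$, that is, that $H^1(I_\Lambda(m))=0$.

This is the Cayley--Bacharach argument. Two general members of $V$ cut out a finite subscheme $\Lambda'\supset\Lambda$ of $T$, with Koszul resolution
\begin{equation}\label{koszul}
0\to\O_T(-m)\to\O_T^{\oplus2}\to I_{\Lambda'}(m)\to0.
\end{equation}
As $h^0(I_{\Lambda'}(m))=2<\dim V$, we have $\Lambda\neq\Lambda'$. The group $H^1(I_\Lambda(m))$ is a quotient of $H^1(I_{\Lambda'}(m))\cong H^2(\O_T(-m))$. Since $K_T=\O_T(1-r)$, the latter vanishes if $m<r-1$. If $m=r-1$ it is one-dimensional, and its dual $\Ext^1(I_{\Lambda'}(m),K_T)$ is spanned by the class of \eqref{koszul}. Were $H^1(I_\Lambda(m))$ nonzero, this class would come from $\Ext^1(I_\Lambda(m),K_T)$, and its image in $\mathcal Ext^1(I_{\Lambda'}(m),K_T)\cong\O_{\Lambda'}$ would be killed by $I_\Lambda$. But the image of the Koszul class is a generator, so this would force $\Lambda=\Lambda'$.
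\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=7+8rdm^2-h^0(B,\O(m+r-1))$. Lemmas \ref{many} and \ref{few} give
\begin{equation}\label{final}
n+2h_R(m)\leq we.
\end{equation}
By \eqref{degrees} and Lemma \ref{degree}, the possibilities are as follows.
\[
\begin{array}{l|c|c|c|c}
B&m&\text{bound on }e&w&n\\ \hline
\P^3&1&0&32&4\\
\P^3&2&2&35&79\\
\P^3&3&6&39&211\\
\text{quadric}&1&0&25&25\\
\text{quadric}&2&5&29&144\\
r=2,\ d\leq5&1&\max(0,d-3)&19&12d+4
\end{array}
\]
We have $n>we$, contradicting \eqref{final}, in all but two cases. The first is the quadric with $m=2$ and $e=5$. There $we=145$, while $n+2h_R(2)\geq146$.

The second is $\P^3$ with $m=3$ and $e=6$, where $we=234$. A general plane section $\Lambda$ of $R$ consists of six points. They are not collinear, because they lie on two plane cubics without a common component. The Hilbert function $h_\Lambda$ increases strictly until it reaches $6$, and $h_R(j)-h_R(j-1)\geq h_\Lambda(j)$. Hence
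\[h_R(3)\geq1+3+4+5=13,\]
and $n+2h_R(3)\geq237$. Thus \eqref{final} fails in every case, and no rigid flux has $Q(F)\leq Q_B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{projective}]
For $B=\P^3$ we have $H^3=64$ and $Q_B=972$. Since $K_Y=\O(28)$, the class $F$ is a flux, with $\lambda=F+c_1(\O(14))$. By Theorem \ref{main} it is not rigid.
\end{proof}

\begin{remark}\label{fibred}
The argument of this section depends on the term $8rdm^2$ in Lemma \ref{many}, which is half the self-intersection on $Y$ of the linear system $V$. If $B$ is fibered over $\P^1$ and $V$ is pulled back from the base, the corresponding term is zero. We do not know whether rigid fluxes of this kind occur within the tadpole bound.
\end{remark}

\end{document}
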